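\documentclass[english,prl,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\title{Complete uncertainty-disturbance relations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uncertainty of a quantum measurement limits its intrinsic disturbance. The known uncertainty-disturbance relations (UDRs) express this limit one distance at a time and are only necessary conditions. In this work, we derive UDRs that are necessary and sufficient. A measurement with outcome distribution $\bp$ can turn a pure state $|\phi\rangle$ into a state $\tau$ if and only if $\sum_i p_i/(t+p_i)\ge\langle\phi|(t+\tau)^{-1}|\phi\rangle$ for all $t>0$. Allowing arbitrary input states, we also determine all the statistics that a subsequent measurement can display, and the optimal uncertainty measure for every monotone distance. These results strictly sharpen the trace-distance, Shannon and R\'enyi UDRs. As applications, we extend the Alberti--Uhlmann theorem to pairs of one pure and one mixed state in any dimension, and we settle pure-state coherence conversion under input-dependent dephasing-covariant operations.
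\end{abstract}
\maketitle

\section{I. Introduction}

A quantum measurement returns a random outcome and changes the state on which it acts. The first effect is the subject of preparation uncertainty relations~\cite{Robertson,MU}. The second is the subject of error-disturbance relations~\cite{Ozawa,BLW} and information-disturbance relations~\cite{Banaszek,Ohst}, which say how much disturbance a measurement \emph{must} cause.

One may also ask how much disturbance a measurement \emph{can} cause. Winter's gentle measurement lemma~\cite{Winter} shows that a nearly certain outcome leaves the state nearly intact. Sun \emph{et al.}~\cite{Sun22,Sun25} developed this observation into uncertainty-disturbance relations (UDRs) for general measurements. For a list of state distances, treated one by one, they bounded the intrinsic disturbance by an uncertainty of the outcome distribution $\bp$. They then used these bounds as uncertainty relations and as tools for estimating quantum resources.

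These UDRs exclude some disturbances, but they do not say which ones occur. Indeed, we exhibit a qutrit state change that passes every relation in Table~I of Ref.~\cite{Sun22} and is nevertheless impossible. An exact answer requires deciding when one pair of states can be converted into another by a channel. The Alberti--Uhlmann criterion does this for qubits~\cite{AU}, but it fails in higher dimensions~\cite{CJW,HJRW}. Explicit criteria are known in special cases, such as two pure inputs~\cite{CJW}, classical inputs with one pure output~\cite{Matsumoto14}, and certain qubit and qutrit families~\cite{DBS}. The general criteria involve optimizations over auxiliary quantum systems~\cite{Buscemi,Gour}.

In this paper, we give complete UDRs for any finite dimension and any number of outcomes. We first characterize the states that a measurement with distribution $\bp$ can produce from a pure state, and obtain the optimal UDR for every monotone distance. We then characterize the statistics of sequential measurements. From this analysis we extract explicit relations that are stronger than the entropic UDRs of Refs.~\cite{Sun22,Sun25}. Finally, we apply the results to state conversion and coherence estimation. The first step rests on a reduction to Ameur's theorem on interpolation between Hilbert spaces~\cite{Ameur}, of which we include a short proof in finite dimensions. The second rests on showing that every impossible disturbance is exposed by two \emph{commuting} observables.

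\section{II. Complete uncertainty-disturbance relations}

We first recall the measurement model of Refs.~\cite{Sun22,Sun25}. All spaces are finite dimensional, logarithms are natural, and $\phi$ stands for $|\phi\rangle\langle\phi|$. A general measurement $A$ on $\rho_s$ is realized by a projective measurement $\{Q_i\}$ on $\rho_{sa}=\rho_s\otimes|0\rangle\langle0|_a$, with an arbitrary ancilla $a$. Its statistics and post-measurement states are
\begin{equation}
\begin{gathered}
p_i=\Tr(Q_i\rho_{sa}),\\
\rho'_{sa}=\sum_iQ_i\rho_{sa}Q_i,\qquad \rho'_s=\Tr_a\rho'_{sa}.
\end{gathered}
\end{equation}
We list only the $n$ outcomes with $p_i>0$. A second measurement $B$, described by any positive operator-valued measure (POVM), has statistics $\bq$ on $\rho_s$ and $\bq'$ on $\rho_s'$.

We call a pair of states $(\rho,\tau)$ \emph{$\bp$-attainable} if $\rho=\Lambda(\rho_{sa})$ and $\tau=\Lambda(\rho'_{sa})$ for some input state, some measurement with distribution $\bp$, and some channel $\Lambda$. The channel describes what is looked at afterwards. The pairs $(\rho_{sa},\rho'_{sa})$, $(\rho_s,\rho_s')$ and $(\bq,\bq')$ are examples. Another example, produced by a measurement in the basis $\{|i\rangle\}$, is
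\begin{equation}
|\psi_\bp\rangle=\sum_i\sqrt{p_i}\,|i\rangle,\qquad \Delta_\bp=\sum_ip_i|i\rangle\langle i|.
\end{equation}
We quantify uncertainty by the family
\begin{equation}
K_t(\bp)=\sum_i\frac{p_i}{t+p_i},\qquad t>0 .
\end{equation}
Each $K_t$ is symmetric and concave, and it takes its minimum $1/(1+t)$ exactly when the outcome is certain. Our first result, proved in Appendix~A, is the following.

\begin{Theorem}[Complete UDR for states]\label{th:state}
Let $\phi$ be a pure state and $\tau$ any state of the system. A measurement with distribution $\bp$ that takes $\rho_s=\phi$ to $\rho_s'=\tau$ exists if and only if
\begin{equation}\label{eq:main}
K_t(\bp)\ge\langle\phi|(t+\tau)^{-1}|\phi\rangle\quad\text{for all }t>0 .
\end{equation}
A general pair $(\rho,\tau)$ is $\bp$-attainable if and only if Eq.~\eqref{eq:main} holds for some purification of $\rho$ and some extension of $\tau$.
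\end{Theorem}

No further UDR can therefore restrict the disturbance of a pure state. To see that the earlier relations leave a gap, take
\begin{equation}\label{eq:example}
\bp=\tfrac1{13}(1,6,6),\qquad \br=\tfrac1{13}(2,2,9),
\end{equation}
and ask whether a measurement with distribution $\bp$ can take $\psi_\br$ to $\Delta_\br$. The R\'enyi entropies ${\rm H}_\beta(\bp)=\frac1{1-\beta}\ln\sum_ip_i^\beta$ satisfy ${\rm H}_\beta(\bp)>{\rm H}_\beta(\br)$ for every $\beta>0$, so all the relations in Table~I of Ref.~\cite{Sun22} allow this change (see Appendix~D). However, $K_t(\bp)=3-t\sum_ip_i^{-1}+O(t^2)$, and $\sum_ip_i^{-1}=52/3$ exceeds $\sum_ir_i^{-1}=130/9$. Thus Eq.~\eqref{eq:main} fails for small $t$, and the change is impossible.

We next consider disturbance quantified by a distance ${\rm D}$. We assume only that ${\rm D}$ is monotone, meaning that it does not increase when a channel is applied to both arguments.

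\begin{Theorem}[Optimal UDR for every distance]\label{th:opt}
For every monotone ${\rm D}$, the smallest function $\delta_{\rm D}$ such that
\begin{equation}
\delta_{\rm D}(\bp)\ge{\rm D}(\rho_{sa},\rho_{sa}')\ge{\rm D}(\rho_s,\rho_s')
\end{equation}
for all states and measurements is $\delta_{\rm D}(\bp)={\rm D}(\psi_\bp,\Delta_\bp)$. Moreover, $\delta_{\rm D}(\bp)\ge\delta_{\rm D}(\br)$ for all monotone ${\rm D}$ if and only if $K_t(\bp)\ge K_t(\br)$ for all $t>0$. In particular, every $\delta_{\rm D}$ is Schur concave.
\end{Theorem}

Table~I lists some cases. For the trace distance ${\rm D}_{\rm Tr}(\rho,\tau)=\frac12\|\rho-\tau\|_1$ and $n\ge2$, the optimal uncertainty is the unique positive root $\lambda(\bp)$ of
\begin{equation}\label{eq:lambda}
\sum_i\frac{p_i}{\lambda+p_i}=1 .
\end{equation}
It satisfies
\begin{equation}\label{eq:lambdabound}
\lambda(\bp)\le\sqrt{1-1/n}\,\sqrt{1-\|\bp\|_2^2}.
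\end{equation}
This improves the bound $\sqrt{1-\|\bp\|_2^2}$ of Refs.~\cite{Sun22,Sun25} for every nondeterministic $\bp$. For two outcomes, $\lambda=\sqrt{p_1p_2}$ and the gain is a factor $\sqrt2$.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\hline\hline
State distance & Optimal uncertainty\\
\hline
$\frac12\|\rho-\tau\|_1$ & $\lambda(\bp)$\\
$\Tr(\rho-\gamma\tau)_+$, $\gamma>0$ & $\inf\{\gamma t: t>0,\ K_t(\bp)\le\gamma\}$\\
$\sqrt{1-\|\sqrt\rho\sqrt\tau\|_1^2}$ & $\sqrt{1-\|\bp\|_2^2}$\\
Relative entropy & ${\rm H}(\bp)$\\
Sandwiched R\'enyi, $\alpha\ge\frac12$ & ${\rm H}_{1/\alpha}(\bp)$\\
Petz R\'enyi, $0\le\alpha\le2$ & ${\rm H}_{2-\alpha}(\bp)$\\
\hline\hline
\end{tabular}
\caption{Optimal uncertainty measures. Here $(\cdot)_+$ is the positive part, ${\rm H}={\rm H}_1$ is the Shannon entropy, and the R\'enyi divergences are monotone in the stated ranges~\cite{Tomamichel}. The last four rows, for $\alpha\le1$, recover relations of Refs.~\cite{Sun22,Sun25}. R\'enyi divergences between $\psi_\bp$ and $\Delta_\bp$ are also known from coherence theory~\cite{CG}.}
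\end{table}

We now turn to the sequential scheme, in which only $\bp$, $\bq$ and $\bq'$ are observed. For a positive definite $n\times n$ matrix $Z$ and $b\ge0$, define
\begin{align}
f_Z(b)&=\Big(\sum_{i,k}\big[(Z+b)^{-1}\big]_{ik}\Big)^{-1},\\
{\rm D}_Z(\bq,\bq')&=\sum_j\sup_{b\ge0}\big[q_jf_Z(b)-q_j'b\big].
\end{align}

\begin{Theorem}[Complete UDR for sequential measurements]\label{th:seq}
(a) Three distributions $\bp,\bq,\bq'$ arise from some state and some measurements $A\to B$ if and only if
\begin{equation}\label{eq:seq}
\sum_ip_iZ_{ii}\ge{\rm D}_Z(\bq,\bq')\quad\text{for all }Z>0 .
\end{equation}
(b) A pair of states $(\rho,\tau)$, pure or mixed, is $\bp$-attainable if and only if its statistics in every orthonormal basis satisfy Eq.~\eqref{eq:seq}.

(c) If $B$ has two outcomes, Eq.~\eqref{eq:seq} is equivalent to $K_t(\bp)\ge q_j/(t+q_j')$ for $j=1,2$ and all $t>0$.
\end{Theorem}

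The proof is in Appendix~B. By part (b), every unattainable pair is exposed by a single projective measurement, without an ancilla. This is a special feature of the present problem: for general families of states, the ability to reproduce all measurement statistics does not imply the existence of a channel~\cite{Matsumoto14b}.

Two remarks delimit these results. First, for a prescribed \emph{mixed} input our relations are necessary. Their converse realizes $(\rho,\tau)$ as marginals of a larger measured system, and we do not claim a realization with $\rho_s=\rho$. Second, Ref.~\cite{Sun22} also gives two bounds that use the entropy or the purity of $\rho_s$. They are identities for rank-one projective $A$, and our results, which use only $\bp$, do not replace them.

\section{III. UDRs as preparation uncertainty relations}

For applications it is useful to have relations without a free matrix. Define
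\begin{equation}\label{eq:kt}
k_t(\bq,\bq')=\min_{\mu\ge0}\Big[\mu^2+\frac1t\sum_j\big(\sqrt{q_j}-\mu\sqrt{q_j'}\big)_+^2\Big].
\end{equation}
The function in brackets is convex and piecewise quadratic. If $S$ is the set of outcomes that contribute at the minimum, then $\mu=\sum_S\sqrt{q_jq_j'}/(t+\sum_Sq_j')$ and
\begin{equation}\label{eq:ktclosed}
k_t=\frac1t\bigg[\sum_{S}q_j-\frac{\big(\sum_S\sqrt{q_jq_j'}\big)^2}{t+\sum_Sq_j'}\bigg].
\end{equation}
For $\frac12<\alpha<\infty$, put $s=1-1/\alpha$ and
\begin{equation}\label{eq:Dhat}
\begin{aligned}
I_s&=\int_0^\infty t^{-s}\Big[k_t(\bq,\bq')-\frac1{1+t}\Big]dt,\\
\hat{\rm D}_\alpha(\bq\|\bq')&=\frac1s\ln\Big(1+\frac{\sin\pi s}{\pi}I_s\Big),
\end{aligned}
\end{equation}
with $\hat{\rm D}_1=I_0$. Let ${\rm D}_\alpha(\bq\|\bq')=\frac1{\alpha-1}\ln\sum_jq_j^\alpha (q_j')^{1-\alpha}$ be the classical R\'enyi divergence, with ${\rm D}_1$ the relative entropy.

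\begin{Theorem}[Sharpened entropic UDRs]\label{th:ent}
For every state and all measurements $A\to B$, one has $K_t(\bp)\ge k_t(\bq,\bq')$ for all $t>0$, and
\begin{equation}\label{eq:ent}
{\rm H}_{1/\alpha}(\bp)\ge\hat{\rm D}_\alpha(\bq\|\bq')\ge{\rm D}_\alpha(\bq\|\bq')
\end{equation}
for $\frac12<\alpha<\infty$. The second inequality is strict unless $q_j/q_j'$ is constant on the support of $\bq$.
\end{Theorem}

The proof is in Appendix~C. For $\alpha\le1$, the outer terms of Eq.~\eqref{eq:ent} form the R\'enyi and Shannon UDRs of Refs.~\cite{Sun22,Sun25}.

As observed in Ref.~\cite{Sun22}, rank-one projective measurements $A$ and $B$ give $q_j'=\sum_ip_ic_{ij}$ with $c_{ij}=|\langle A_i|B_j\rangle|^2$. Eq.~\eqref{eq:ent} then involves only $\bp$, $\bq$ and the overlaps, so it is a preparation uncertainty relation. For $\alpha=1$ and $c=\max_{ij}c_{ij}$, the bound $q_j'\le c$ yields
\begin{equation}
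{\rm H}(\bp)+{\rm H}(\bq)\ge-\ln c+\big(\hat{\rm D}_1-{\rm D}_1\big)(\bq\|\bq').
\end{equation}
This is the Maassen--Uffink relation~\cite{MU} with a nonnegative correction computed from the observed statistics.

The gain can be an arbitrarily large factor. Take two mutually unbiased qubit bases with $\bq=(\frac12+\epsilon,\frac12-\epsilon)$, $\bq'=(\frac12,\frac12)$ and $0<\epsilon\le\frac14$. The earlier relation gives ${\rm H}(\bp)\ge2\epsilon^2+O(\epsilon^4)$, whereas ours gives (see Appendix~C)
\begin{equation}\label{eq:weak}
{\rm H}(\bp)\ge\hat{\rm D}_1(\bq\|\bq')\ge\epsilon^2\ln\Big(1+\frac1{2\epsilon}\Big).
\end{equation}
This is the correct order as $\epsilon\to0$. The state $\psi_\bp$ with $p_1p_2=\epsilon^2$ produces these statistics and has ${\rm H}(\bp)\sim2\epsilon^2\ln(1/\epsilon)$.

\section{IV. Applications of complete UDRs in quantum information}

Many resource theories ask whether a state can be converted into another while a reference state is mapped in a prescribed way. The argument behind Theorem~\ref{th:state} answers this question whenever the states to be converted are pure.

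\begin{Theorem}[Alberti--Uhlmann criterion for pure--mixed pairs]\label{th:AU}
Let $\psi,\phi$ be pure states and $\sigma,\tau$ arbitrary states, in any input and output dimensions. The following are equivalent:

(a) some channel maps $\psi$ to $\phi$ and $\sigma$ to $\tau$;

(b) $\langle\psi|(t+\sigma)^{-1}|\psi\rangle\ge\langle\phi|(t+\tau)^{-1}|\phi\rangle$ for all $t>0$;

(c) $\|\psi-\gamma\sigma\|_1\ge\|\phi-\gamma\tau\|_1$ for all $\gamma>0$.
\end{Theorem}

\begin{proof}
The equivalence of (a) and (b) is Lemma~\ref{lem:conv} in Appendix~A. The operator $\psi-\gamma\sigma$ has at most one positive eigenvalue. Hence, for all $\gamma,t>0$,
\begin{equation}\label{eq:hockey}
\begin{aligned}
\Tr(\psi-\gamma\sigma)_+\le\gamma t
&\iff\psi\le\gamma(t+\sigma)\\
&\iff\langle\psi|(t+\sigma)^{-1}|\psi\rangle\le\gamma .
\end{aligned}
\end{equation}
Also $\|\psi-\gamma\sigma\|_1=2\Tr(\psi-\gamma\sigma)_+-1+\gamma$. Thus (b) and (c) both say that every $(\gamma,t)$ satisfying the conditions~\eqref{eq:hockey} for $(\psi,\sigma)$ satisfies them for $(\phi,\tau)$.
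\end{proof}

Taking $\sigma$ and $\tau$ to be Gibbs states, for instance, gives the exact condition for pure-state conversion under Gibbs-preserving maps.

\emph{Case 1. Conversion of coherence.}
Regula \emph{et al.}~\cite{Regula} introduced the class $\rho$-DIO of channels that commute with complete dephasing on a given input $\rho$. They solved the conversion problem for qubits and for maximally coherent inputs or targets, and noted that the entropies ${\rm H}_\beta$ with $0\le\beta\le2$ are monotones on pure states. They asked whether such monotones are complete, and whether finitely many conditions characterize the conversions.

We can now answer both questions for pure states. By Theorem~\ref{th:AU}, the conversion $\psi_\bp\to\psi_\br$ is possible if and only if
\begin{equation}\label{eq:order}
K_t(\bp)\ge K_t(\br)\quad\text{for all }t>0 .
\end{equation}
The example~\eqref{eq:example} shows that these R\'enyi monotones are not complete. After clearing denominators, Eq.~\eqref{eq:order} asks whether one polynomial is nonnegative on $(0,\infty)$, which is a finite test in each dimension. For qutrit states with three nonzero amplitudes, it reduces to two conditions (see Appendix~D):
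\begin{equation}\label{eq:qutrit}
\sum_ip_i^2\le\sum_ir_i^2,\qquad\sum_i\frac1{p_i}\le\sum_i\frac1{r_i}.
\end{equation}

\emph{Case 2. Estimation of coherence.}
Let $C_{\rm if}$ be the convex roof of the pure-state measure $\sqrt{1-\max_ip_i}$~\cite{Liu}, and let $\rho'$ be the dephased state. Ref.~\cite{Sun22} obtained $C_{\rm if}(\rho)\ge\frac{\sqrt2}2{\rm D}_{\rm Tr}(\rho,\rho')$. Inserting Eq.~\eqref{eq:lambda} into its convexity argument gives
\begin{equation}\label{eq:coh}
C_{\rm if}(\rho)\ge\tfrac{\sqrt3}2{\rm D}_{\rm Tr}(\rho,\rho')\ge\tfrac{\sqrt3}2{\rm D}_{\rm Tr}(\bq,\bq'),
\end{equation}
and no larger constant holds in all dimensions (see Appendix~D).

\section{Discussions and Conclusions}

We have determined which disturbances are compatible with a given outcome distribution. For pure input states the answer is the one-parameter family~\eqref{eq:main}, and for sequential statistics it is the family~\eqref{eq:seq}. Together with the optimal bound for each monotone distance, these relations mark the limit of what $\bp$ alone can say about disturbance. They also give stronger entropic uncertainty relations and an exact conversion criterion for pure--mixed pairs. Further improvement has to use more information, such as the spectrum of a mixed input or the projectivity of $B$. We leave complete relations under those constraints open.

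\section{Appendix A: Proofs of Theorems 1 and 2}

We repeatedly use the fact that, for $G,G'>0$,
\begin{equation}\label{eq:flip}
LGL^\dagger\le G'\iff L^\dagger G'^{-1}L\le G^{-1}.
\end{equation}
Both sides say that $\|G'^{-1/2}LG^{1/2}\|\le1$.

\subsubsection{Reduction to one pair of states}

The first lemma builds on the purification step of Ref.~\cite{Sun22}.

\begin{Lemma}\label{lem:univ}
A pair is $\bp$-attainable if and only if it is the image of $(\psi_\bp,\Delta_\bp)$ under a channel. If $(\phi,\tau)$ is $\bp$-attainable and $\phi$ is pure, then some measurement with distribution $\bp$ takes $\rho_s=\phi$ to $\rho_s'=\tau$.
\end{Lemma}

\begin{proof}
Let $|\Psi\rangle$ purify $\rho_{sa}$. The vectors $Q_i|\Psi\rangle/\sqrt{p_i}$ are orthonormal, so $|i\rangle\mapsto Q_i|\Psi\rangle/\sqrt{p_i}$ is an isometry. It maps $\psi_\bp$ to $\Psi$ and $\Delta_\bp$ to $\sum_iQ_i\Psi Q_i$. Tracing out the purifying system gives $(\rho_{sa},\rho_{sa}')$. Conversely, $(\psi_\bp,\Delta_\bp)$ itself comes from a measurement with distribution $\bp$.

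Now let $\Lambda$ map $(\psi_\bp,\Delta_\bp)$ to $(\phi,\tau)$, and write $\Lambda(\cdot)=\Tr_a(V\cdot V^\dagger)$ with $V$ an isometry. Since $\phi$ is pure, $V|\psi_\bp\rangle=|\phi\rangle|0\rangle_a$ for some unit vector $|0\rangle_a$. Set $Q_i=V|i\rangle\langle i|V^\dagger$, and add $\openone-VV^\dagger$ to $Q_1$. This is a projective measurement with $Q_i|\phi\rangle|0\rangle=\sqrt{p_i}\,V|i\rangle$. Its distribution is $\bp$, and $\rho_s'=\Lambda(\Delta_\bp)=\tau$.
\end{proof}

\subsubsection{Conversion of pure--mixed pairs}

\begin{Lemma}\label{lem:conv}
For pure states $\psi,\phi$ and states $\sigma,\tau$, the following are equivalent:

(i) some channel maps $(\psi,\sigma)$ to $(\phi,\tau)$;

(ii) some operator $T$ satisfies $T|\psi\rangle=|\phi\rangle$, $\|T\|\le1$ and $T\sigma T^\dagger\le\tau$;

(iii) $\langle\phi|(t+\tau)^{-1}|\phi\rangle\le\langle\psi|(t+\sigma)^{-1}|\psi\rangle$ for all $t>0$.
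\end{Lemma}

The implication (iii)$\Rightarrow$(ii) is Ameur's theorem~\cite{Ameur} for the Hilbert couples with norms $(\|x\|,\|\sigma^{-1/2}x\|)$ and $(\|x\|,\|\tau^{-1/2}x\|)$. Ameur constructs $T$ from the zeros of a polynomial. We give a proof by convex duality.

\begin{proof}
(i)$\Rightarrow$(ii). Take a Stinespring isometry $V$, so that $V|\psi\rangle=|\phi\rangle|0\rangle$, and put $T=(\openone\otimes\langle0|)V$.

(ii)$\Rightarrow$(i). Let $\xi$ be the state proportional to $\tau-T\sigma T^\dagger$, or any state if this operator vanishes. The channel
\[
\Lambda(X)=TXT^\dagger+\Tr[(\openone-T^\dagger T)X]\,\xi
\]
maps $\psi$ to $\phi$ and $\sigma$ to $\tau$.

(ii)$\Rightarrow$(iii). We have $T(t+\sigma)T^\dagger\le t+\tau$. Apply Eq.~\eqref{eq:flip} and take the expectation in $|\psi\rangle$.

(iii)$\Rightarrow$(ii). This step does not use the traces of $\sigma$ and $\tau$. Replacing them by $\sigma+\epsilon$ and $\tau+\epsilon$ preserves (iii), and any limit point of the resulting contractions as $\epsilon\to0$ satisfies (ii). We may thus assume $\sigma,\tau>0$, so that (iii) holds also at $t=0$.

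We first prove an auxiliary inequality. For operators $P,R>0$ on the input space and $x\ge0$, let
\begin{equation}\label{eq:h}
h(x)=\min_{\langle k|\psi\rangle=1}\langle k|P+xR|k\rangle=\frac1{\langle\psi|(P+xR)^{-1}|\psi\rangle},
\end{equation}
where the second equality follows from the Cauchy--Schwarz inequality. Diagonalizing $R^{-1/2}PR^{-1/2}$ gives $1/h(x)=\sum_{l=1}^mw_l/(x+y_l)$, with $w_l>0$ and distinct $y_l>0$. This rational function has negative derivative away from its poles, and its numerator has degree $m-1$. Its zeros are therefore $m-1$ simple zeros $-s_l<0$, one between each two adjacent poles. At these points $h$ has negative residues. Expanding in partial fractions,
\[
h(x)=h(0)+c_0x+\sum_{l=1}^{m-1}\frac{c_l\,x}{x+s_l},\qquad c_0,c_l>0 .
\]
Hence $h(1/u)$ is a constant plus a positive combination of functions $1/(t+u)$ with $t\ge0$. Write $\sigma=\sum_i\sigma_i|i\rangle\langle i|$. Using first (iii), and then $|k\rangle\propto|i\rangle$ in Eq.~\eqref{eq:h}, we obtain
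\begin{equation}\label{eq:aux}
\begin{aligned}
\langle\phi|h(\tau^{-1})|\phi\rangle&\le\sum_i|\langle i|\psi\rangle|^2h(1/\sigma_i)\\
&\le\Tr P+\Tr(R\sigma^{-1}).
\end{aligned}
\end{equation}

Now let $\mathcal C$ be the compact convex set of operators $T$ with $T^\dagger T\le\openone$ and $T^\dagger\tau^{-1}T\le\sigma^{-1}$. By Eq.~\eqref{eq:flip}, (ii) says that $|\phi\rangle\in\mathcal C|\psi\rangle$. Suppose this fails. Then some vector $|y\rangle$ satisfies
\[
\max_{T\in\mathcal C}\operatorname{Re}\langle y|T|\psi\rangle<\operatorname{Re}\langle y|\phi\rangle .
\]
The constraints are matrix convex and $T=0$ is strictly feasible, so strong duality holds~\cite{BV}. There are thus $P,R\ge0$ for which the Lagrangian
\[
\begin{aligned}
\mathcal L(T)={}&\operatorname{Re}\langle y|T|\psi\rangle+\Tr[P(\openone-T^\dagger T)]\\
&+\Tr[R(\sigma^{-1}-T^\dagger\tau^{-1}T)]
\end{aligned}
\]
obeys $\sup_T\mathcal L(T)<\operatorname{Re}\langle y|\phi\rangle$, with $T$ unconstrained. Adding $\eta\openone$ to $P$ and $R$ raises $\mathcal L$ by at most $\eta\Tr(\openone+\sigma^{-1})$, so we may take $P,R>0$.

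Write $\tau=\sum_j\tau_j|j\rangle\langle j|$, and let $|k_j\rangle$ be the minimizer in Eq.~\eqref{eq:h} at $x=1/\tau_j$. The operator $T_0=\sum_j\langle j|\phi\rangle\,|j\rangle\langle k_j|$ maps $|\psi\rangle$ to $|\phi\rangle$, and
\[
\begin{aligned}
\mathcal L(T_0)-\operatorname{Re}\langle y|\phi\rangle={}&\Tr P+\Tr(R\sigma^{-1})\\
&-\langle\phi|h(\tau^{-1})|\phi\rangle .
\end{aligned}
\]
This is nonnegative by Eq.~\eqref{eq:aux}, a contradiction.
\end{proof}

\subsubsection{Proof of Theorem 1}

Since $\langle\psi_\bp|(t+\Delta_\bp)^{-1}|\psi_\bp\rangle=K_t(\bp)$, the first statement follows from Lemmas~\ref{lem:univ} and~\ref{lem:conv}. If $(\rho,\tau)$ is $\bp$-attainable, a Stinespring isometry of the channel in Lemma~\ref{lem:univ} maps $\psi_\bp$ to a purification of $\rho$ and $\Delta_\bp$ to an extension of $\tau$. These satisfy Eq.~\eqref{eq:main} with equality. Conversely, a purification and an extension that satisfy Eq.~\eqref{eq:main} form a $\bp$-attainable pair, and so do their marginals. \hfill$\square$

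\subsubsection{Proof of Theorem 2 and Table I}

Lemma~\ref{lem:univ} and monotonicity give the bound, and the basis measurement on $\psi_\bp$ saturates it. If $K_t(\bp)\ge K_t(\br)$ for all $t$, Lemma~\ref{lem:conv} gives a channel from $(\psi_\bp,\Delta_\bp)$ to $(\psi_\br,\Delta_\br)$, so $\delta_{\rm D}(\bp)\ge\delta_{\rm D}(\br)$. For the converse, take the monotone distances $\|\rho-\gamma\tau\|_1-|1-\gamma|$ and apply Theorem~\ref{th:AU}, which uses only Lemma~\ref{lem:conv}. Schur concavity of $\delta_{\rm D}$ now follows from that of $K_t$. \hfill$\square$

The first two rows of Table~I and Eq.~\eqref{eq:lambda} follow from Eq.~\eqref{eq:hockey}. The other rows follow from $\langle\psi_\bp|g(\Delta_\bp)|\psi_\bp\rangle=\sum_ip_ig(p_i)$, with $g$ a power or the logarithm. Finally, the eigenvalues of $\psi_\bp-\Delta_\bp$ are $\lambda$ and $n-1$ numbers with sum $-\lambda$. Hence
\[
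1-\|\bp\|_2^2=\Tr(\psi_\bp-\Delta_\bp)^2\ge\lambda^2+\frac{\lambda^2}{n-1},
\]
which is Eq.~\eqref{eq:lambdabound}.

\section{Appendix B: Proof of Theorem 3}

We write $\psi=\psi_\bp$ and $\Delta=\Delta_\bp$. The separation argument below is standard in the comparison of quantum experiments~\cite{Buscemi,Gour}, and expressions such as the left side of Eq.~\eqref{eq:witness} appear in variational formulas for measured divergences~\cite{FFF}. The new step is Eq.~\eqref{eq:commute}, which makes the two separating observables commute.

\subsubsection{Commuting witnesses}

For $Z>0$, put $Y=\Delta^{1/2}Z\Delta^{1/2}$. Then $\Tr Y=\sum_ip_iZ_{ii}$ and $\langle\psi|(Y+b\Delta)^{-1}|\psi\rangle=1/f_Z(b)$. For operators $X>0$ and $W\ge0$ on the output space, we claim that
\begin{equation}\label{eq:commute}
\psi\otimes X\le Y\otimes\openone+\Delta\otimes W\iff X\le f_Z(W).
\end{equation}
Let $G=Y\otimes\openone+\Delta\otimes W$ and $L=|\psi\rangle\otimes\openone$. The left inequality reads $LXL^\dagger\le G$, which by Eq.~\eqref{eq:flip} means $L^\dagger G^{-1}L\le X^{-1}$. In an eigenbasis of $W$ the operator $G$ is block diagonal, so $L^\dagger G^{-1}L=f_Z(W)^{-1}$. This proves the claim.

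\subsubsection{Part (b)}

We show that $(\rho,\tau)$ is $\bp$-attainable if and only if
\begin{equation}\label{eq:witness}
\Tr[\rho f_Z(W)]-\Tr(\tau W)\le\sum_ip_iZ_{ii}
\end{equation}
for all $Z>0$ and $W\ge0$. Part (b) follows by writing $W=\sum_jb_j|j\rangle\langle j|$ and optimizing over the $b_j$.

A channel $\Lambda$ corresponds to a Choi matrix $J\ge0$ with $\Tr_2J=\openone$. Since $\psi$ and $\Delta$ are real,
\begin{multline}\label{eq:choi}
\Tr[X\Lambda(\psi)]-\Tr[W\Lambda(\Delta)]\\
=\Tr[J(\psi\otimes X-\Delta\otimes W)].
\end{multline}
For $X=f_Z(W)$, Eq.~\eqref{eq:commute} bounds this by $\Tr[J(Y\otimes\openone)]=\Tr Y$. With Lemma~\ref{lem:univ}, this proves necessity.

Conversely, suppose that $(\rho,\tau)$ is not $\bp$-attainable. The attainable pairs on the given output space form a compact convex set. Hence there are Hermitian $X,W$ such that $\Tr(X\rho)-\Tr(W\tau)$ exceeds the maximum of Eq.~\eqref{eq:choi} over channels. Adding multiples of the identity to $X$ or $W$ shifts both quantities equally. We may therefore assume that $X>0$ and that the smallest eigenvalue of $W$ is zero.

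By semidefinite programming duality~\cite{BV}, which applies because $J\propto\openone$ is strictly feasible, there is a Hermitian $Y$ with
\[
\begin{gathered}
\psi\otimes X\le Y\otimes\openone+\Delta\otimes W,\\
\Tr Y<\Tr(X\rho)-\Tr(W\tau).
\end{gathered}
\]
Taking the partial expectation of the first inequality in a null vector of $W$ shows that $Y\ge0$. After adding a small multiple of the identity, $Y>0$ and both inequalities still hold. For $Z=\Delta^{-1/2}Y\Delta^{-1/2}$, Eq.~\eqref{eq:commute} gives $X\le f_Z(W)$. Thus Eq.~\eqref{eq:witness} is violated.

\subsubsection{Parts (a) and (c)}

Regard $\bq$ and $\bq'$ as diagonal states. Necessity in (a) is then a case of (b). For sufficiency, note that $(x,y)\mapsto\sup_b[xf_Z(b)-yb]$ is subadditive and positively homogeneous. Hence ${\rm D}_Z$ does not increase under stochastic maps. The statistics of the two diagonal states in any basis are a stochastic image of $(\bq,\bq')$, so they too satisfy Eq.~\eqref{eq:seq}. By (b) and Lemma~\ref{lem:univ}, some channel $\Lambda$ maps $(\psi,\Delta)$ to $(\bq,\bq')$. The triple is realized by the state $\psi$, the basis measurement, and the POVM $E_j=\Lambda^\dagger(|j\rangle\langle j|)$.

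For (c), the triple is realizable exactly when $(q_1,q_1')$ lies in the compact convex set $\{(\Tr E\psi,\Tr E\Delta):0\le E\le\openone\}$. Its support function in the direction $(x,y)$ is $\Tr(x\psi+y\Delta)_+$. Directions with $xy\ge0$ impose nothing on probabilities. The directions $\pm(1,-\gamma)$ give
\[
q_j-\gamma q_j'\le\Tr(\psi-\gamma\Delta)_+,\qquad j=1,2,\quad\gamma>0 .
\]
By Eq.~\eqref{eq:hockey}, this says that $K_t(\bp)\le\gamma$ implies $q_j\le\gamma(t+q_j')$. The strongest case is $\gamma=K_t(\bp)$. \hfill$\square$

\section{Appendix C: Proof of Theorem 4}

\subsubsection{Upper bound on $k_t$}

By Lemma~\ref{lem:univ}, there is a POVM with $q_j=\Tr E_j\psi$ and $q_j'=\Tr E_j\Delta$. As $\Delta>0$, we have $q_j'>0$ whenever $q_j>0$. Split $|\psi\rangle=|u\rangle+|v\rangle$ with
\[
|u\rangle=\Delta(t+\Delta)^{-1}|\psi\rangle,\qquad|v\rangle=t(t+\Delta)^{-1}|\psi\rangle,
\]
and put $\mu^2=\langle u|\Delta^{-1}|u\rangle$. Then $\mu^2+\|v\|^2/t=K_t(\bp)$ and $|u\rangle\langle u|\le\mu^2\Delta$. The triangle inequality gives
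\[
\sqrt{q_j}\le\mu\sqrt{q_j'}+\sqrt{\langle v|E_j|v\rangle}.
\]
Hence $\sum_j(\sqrt{q_j}-\mu\sqrt{q_j'})_+^2\le\|v\|^2$, and $k_t\le K_t(\bp)$.

\subsubsection{Lower bound on $k_t$}

Restrict $j$ to the support of $\bq$. Let $\nu_j>0$ be probabilities on this support, and put $x_j=q_j'/\nu_j$. Let $\mu$ now be the minimizer in Eq.~\eqref{eq:kt}, and let $w_j=(\sqrt{q_j}-\mu\sqrt{q_j'})_+$. By the Cauchy--Schwarz inequality,
\[
q_j\le\big(\mu\sqrt{q_j'}+w_j\big)^2\le\big(\nu_j\mu^2+w_j^2/t\big)(x_j+t).
\]
Dividing by $x_j+t$ and summing gives
\begin{equation}\label{eq:sandwich}
\sum_j\frac{q_j}{t+x_j}\le k_t(\bq,\bq')\le K_t(\bp).
\end{equation}
Equality on the left requires, for every $j$,
\[
\frac1\mu=\sqrt{\frac{q_j'}{q_j}}+\frac{t\,\nu_j}{\sqrt{q_jq_j'}} .
\]
The right side is affine in $t$. If it is independent of $j$ at two values of $t$, then so is $q_j'/q_j$. Otherwise, the left inequality in Eq.~\eqref{eq:sandwich} is strict for all but at most one $t$.

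\subsubsection{Integration}

For $x>0$ and $0<|s|<1$,
\[
x^{-s}=1+\frac{\sin\pi s}\pi\int_0^\infty t^{-s}\Big[\frac1{t+x}-\frac1{1+t}\Big]dt .
\]
At $s=0$ the integral equals $-\ln x$. The expression for $\hat{\rm D}_\alpha$ in Eq.~\eqref{eq:Dhat} is strictly increasing in $I_s$ for either sign of $s$, so we can apply it to the three terms of Eq.~\eqref{eq:sandwich}. The right term gives $\frac1s\ln\sum_ip_i^{1-s}={\rm H}_{1/\alpha}(\bp)$. For the left term, choose $\nu_j=q_j^\alpha(q_j')^{1-\alpha}/N$, where $N$ is the normalization. It gives
\[
\frac1s\ln\sum_jq_jx_j^{-s}=\frac{1-s}s\ln N={\rm D}_\alpha(\bq\|\bq').
\]
At $s=0$ the two terms give ${\rm H}(\bp)$ and ${\rm D}_1(\bq\|\bq')$. The middle integral lies between the outer ones, so $\hat{\rm D}_\alpha$ is well defined. This proves Eq.~\eqref{eq:ent} and the statement on strictness. \hfill$\square$

For Eq.~\eqref{eq:weak}, let $F=\sum_j\sqrt{q_jq_j'}$, so that $1-F^2=\frac12(1-\sqrt{1-4\epsilon^2})\ge\epsilon^2$. For $t\ge2\epsilon$ and $\epsilon\le\frac14$, we have $F/(1+t)\le\sqrt{1-2\epsilon}$, so both outcomes contribute in Eq.~\eqref{eq:ktclosed}. Hence
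\[
k_t-\frac1{1+t}=\frac{1-F^2}{t(1+t)},\qquad t\ge2\epsilon .
\]
For smaller $t$, Eq.~\eqref{eq:sandwich} with $\nu_j=q_j$ and Jensen's inequality give $k_t\ge1/(1+t)$. Integrating yields Eq.~\eqref{eq:weak}.

\section{Appendix D: Qutrit conversions and the estimate of coherence}

\emph{The example~\eqref{eq:example}.}
Consider
\[
g(\beta)=13^\beta\sum_i\big(p_i^\beta-r_i^\beta\big)=1-2\cdot2^\beta+2\cdot6^\beta-9^\beta .
\]
By Descartes' rule of signs for exponential sums, $g$ has at most three real zeros, counted with multiplicity. Since $g(0)=g'(0)=g(1)=0$, there are no others, and the zero at $1$ is simple. As $g(2)<0$, we have $g>0$ on $(0,1)$, $g'(1)<0$, and $g<0$ on $(1,\infty)$. Thus ${\rm H}_\beta(\bp)>{\rm H}_\beta(\br)$ for all $\beta>0$.

For a pure input, each uncertainty in Table~I of Ref.~\cite{Sun22} is an increasing function of a R\'enyi entropy of positive order. The pair $(\psi_\br,\Delta_\br)$ satisfies those relations with the distribution $\br$, and hence also with $\bp$.

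\emph{Proof of Eq.~\eqref{eq:qutrit}.}
Write $\chi_\bp(t)=\prod_i(t+p_i)=t^3+t^2+e_2(\bp)t+e_3(\bp)$, so that $K_t(\bp)=3-t\chi_\bp'/\chi_\bp$. Put $a=e_2(\bp)-e_2(\br)$ and $b=e_3(\bp)-e_3(\br)$. Then $K_t(\bp)-K_t(\br)$ has the sign of
\[
\chi_\bp\chi_\br'-\chi_\bp'\chi_\br=2at^3+(a+3b)t^2+2bt+d,
\]
where
\[
d=b\,e_2(\br)-a\,e_3(\br)=e_3(\bp)e_2(\br)-e_2(\bp)e_3(\br).
\]
Nonnegativity for large and small $t$ requires $a\ge0$ and $d\ge0$. These imply $b\ge0$, so they are also sufficient. They are the conditions~\eqref{eq:qutrit}, because $2e_2(\bp)=1-\sum_ip_i^2$ and $e_2(\bp)/e_3(\bp)=\sum_ip_i^{-1}$.

\emph{Proof of Eq.~\eqref{eq:coh}.}
Consider a pure state with $e=1-\max_ip_i>0$; the case $e=0$ is trivial. Eq.~\eqref{eq:lambda} gives
\[
1\le\frac{1-e}{\lambda+1-e}+\frac e\lambda .
\]
Rearranging, $\lambda^2\le e+e(\lambda-e)\le e+\lambda^2/4$, that is, $\sqrt e\ge\frac{\sqrt3}2\lambda$. For mixed states, average this over any pure-state decomposition and use convexity of the trace norm. The second inequality in Eq.~\eqref{eq:coh} is data processing.

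For optimality, take $\bp=(\frac23,\frac1{3m},\dots,\frac1{3m})$. Then $C_{\rm if}(\psi_\bp)=1/\sqrt3$, while $\lambda(\bp)\to\frac23$ as $m\to\infty$.

\begin{thebibliography}{99}
\bibitem{Robertson} H. P. Robertson, Phys. Rev. \textbf{34}, 163 (1929).
\bibitem{MU} H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. \textbf{60}, 1103 (1988).
\bibitem{Ozawa} M. Ozawa, Phys. Rev. A \textbf{67}, 042105 (2003).
\bibitem{BLW} P. Busch, P. Lahti, and R. F. Werner, Rev. Mod. Phys. \textbf{86}, 1261 (2014).
\bibitem{Banaszek} K. Banaszek, Phys. Rev. Lett. \textbf{86}, 1366 (2001).
\bibitem{Ohst} T.-A. Ohst, S. Schl\"osser, and R. Uola, The statistical disturbance bound of quantum measurements, arXiv:2607.15874.
\bibitem{Winter} A. Winter, IEEE Trans. Inf. Theory \textbf{45}, 2481 (1999).
\bibitem{Sun22} L.-L. Sun, K. Bharti, X. Zhou, L.-C. Kwek, J. Fan, and S. Yu, Uncertainty-disturbance relations and applications, arXiv:2202.07251.
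\bibitem{Sun25} L.-L. Sun, A. Tavakoli, R. Schwonnek, M. Kleinmann, Z.-P. Xu, and S. Yu, Specifying the intrinsic back-action of a general measurement, arXiv:2503.21296.
\bibitem{AU} P. M. Alberti and A. Uhlmann, Rep. Math. Phys. \textbf{18}, 163 (1980).
\bibitem{CJW} A. Chefles, R. Jozsa, and A. Winter, On the existence of physical transformations between sets of quantum states, arXiv:quant-ph/0307227.
\bibitem{HJRW} T. Heinosaari, M. A. Jivulescu, D. Reeb, and M. M. Wolf, Extending quantum operations, arXiv:1205.0641.
\bibitem{Matsumoto14} K. Matsumoto, On the condition of conversion of classical probability distribution families into quantum families, arXiv:1412.3680.
\bibitem{DBS} M. Dall'Arno, F. Buscemi, and V. Scarani, Quantum \textbf{4}, 233 (2020).
\bibitem{Buscemi} F. Buscemi, Commun. Math. Phys. \textbf{310}, 625 (2012).
\bibitem{Gour} G. Gour, D. Jennings, F. Buscemi, R. Duan, and I. Marvian, Nat. Commun. \textbf{9}, 5352 (2018).
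\bibitem{Ameur} Y. Ameur, The Calder\'on problem for Hilbert couples, Ark. Mat. \textbf{41}, 203 (2003); Interpolation between Hilbert spaces, arXiv:1401.6090.
\bibitem{Tomamichel} M. Tomamichel, \emph{Quantum Information Processing with Finite Resources} (Springer, 2016).
\bibitem{CG} E. Chitambar and G. Gour, Phys. Rev. A \textbf{94}, 052336 (2016).
\bibitem{Matsumoto14b} K. Matsumoto, An example of a quantum statistical model which cannot be mapped to a less informative one by any trace preserving positive map, arXiv:1409.5658.
\bibitem{Regula} B. Regula, V. Narasimhachar, F. Buscemi, and M. Gu, Coherence manipulation with dephasing-covariant operations, arXiv:1907.08606.
\bibitem{Liu} C. L. Liu \emph{et al.}, A new coherence measure based on fidelity, Quantum Inf. Process. \textbf{16}, 198 (2017).
\bibitem{BV} S. Boyd and L. Vandenberghe, \emph{Convex Optimization} (Cambridge University Press, 2004), Sec.~5.9.
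\bibitem{FFF} K. Fang, H. Fawzi, and O. Fawzi, Uhlmann's theorem for measured divergences, arXiv:2502.07745.
\end{thebibliography}

\end{document}
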